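# Resolution over Parities Has No Monotone Feasible Interpolation, with Applications to Dag-Like Protocols and Cutting Planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resolution over parities, Res(⊕), was introduced by Itsykson and Sokolov and extends resolution to disjunctions of linear equations over $\mathbb F_2$. Short proofs in resolution and in cutting planes yield small monotone interpolating circuits. This article shows, unconditionally, that short Res(⊕) proofs do not. We construct pairs of 3-CNF formulae with polynomial-size Res(⊕) refutations whose interpolants require monotone circuits of exponential size, even if real-valued gates are allowed. The proof works inside the solution regions of satisfiable pairs, a notion that also appears in generalized Craig interpolation.

We give two further applications. Dag-like protocols with equality are exponentially stronger than those with inequality, which answers a question of Folwarczný. Moreover, cutting planes, even with semantic inferences and unbounded coefficients, can require exponentially longer refutations than Res(⊕).

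## Introduction

Krajíček [Kra97] and Pudlák [Pud97] developed Craig interpolation into a method for proving lower bounds on proof length. Let $A$ and $B$ be formulae whose conjunction is unsatisfiable. An *interpolant* reads their common variables and names one of the two that cannot be satisfied. If these variables occur only positively in $A$ and only negatively in $B$, then a monotone interpolant exists. A proof system has *monotone feasible interpolation* if every refutation of such a pair yields a monotone interpolating circuit of polynomially related size. Resolution has this property. So has cutting planes, provided that the gates may compute on real numbers.

For *resolution over parities*, Res(⊕) [IS20], the situation has been less clear. Lower bounds were long confined to fragments such as tree-like and regular proofs [IS20, EGI24]. Braun [Bra26] recently proved an exponential bound for the full system by an algebraic method, see also [Pan26]. That result does not tell whether Res(⊕) has interpolation, a question again pointed out in [Pap26].

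The known monotone interpolation theorems for Res(⊕) use stronger models than circuits. Krajíček [Kra18] obtains circuits with a local oracle. Folwarczný [Fol22] uses dag-like *protocols with equality*. He shows that they simulate *protocols with inequality*, which characterize monotone real circuits [HP18], and asks for a function separating the two models.

The usual counterexamples do not settle the matter. Monotone interpolation fails for Res(2) [ABE02] and for resolution over integer linear equations [RT08] because these systems have short refutations of clique-colouring formulae. We know of no such refutations in Res(⊕). The same applies to the formulae that separate Nullstellensatz over $\mathbb F_2$ from cutting planes [GKRS19]. Linear systems are easy for Res(⊕), but they also have cutting planes refutations of quasi-polynomial size [DT20, FGI+21].

In this article, we show that Res(⊕) does not have monotone feasible interpolation. We define a formula $F_n$ with resolution refutations of size $n^{O(1)}$ and replace each variable by the parity of two new ones. The result remains easy for Res(⊕) and for protocols with equality. We prove that every protocol with inequality for it has more than $n^{n/16}/2$ nodes. The same bound follows for monotone real interpolants and for semantic cutting planes. To our knowledge, no exponential separation was known in any of these three cases.

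Our argument bears a resemblance to the generalized Craig interpolation of Teige and Fränzle [TF12]. They interpolate *satisfiable* pairs and treat the projection of the common solutions as a "don't care" region, in which the interpolant is unconstrained. Common solutions also appear in our adversary argument. Our unsatisfiable pair has $n$ satisfiable relaxations, and the adversary only ever uses solutions of these. At each node of a small protocol, he keeps solutions of many relaxations available. No single clause is then violated by all of his inputs, so the protocol can never give an answer.

The technical tools have several sources. The formula is a variant of the ordering principle, which has short but only wide resolution refutations [Stå96, BG01]. Removing exceptional inputs from the leaves upwards and then descending from the root is the scheme of Garg, Göös, Kamath and Sokolov [GGKS20], the closest earlier work. Dense sets come from [GLM+16], selectors for whole blocks from [GKMP20], and the use of spread families from [Ros14, LMM+22]. Those lifting theorems concern index gadgets, which Res(⊕) is not known to handle at low cost. The new ingredient is an invariant that fixes *rows* of one player's input and *columns* of the other's. It allows the adversary to forget equalities although the formula forces them to propagate.

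**Structure of the article.** Section 1 introduces the proof systems and protocols. Section 2 defines the formulae and their solution regions. Section 3 contains the short refutations and the lower bound. The three applications are derived in Section 4, and Section 5 concludes.

## 1. Resolution over parities and dag-like protocols

A *linear clause* is a disjunction of affine equations over $\mathbb F_2$. A *Res(⊕) refutation* of a CNF formula is a sequence of linear clauses ending in the empty clause. Each line is a clause of the formula, a logical consequence of one earlier line (*weakening*), or the resolvent $C\vee D$ of earlier lines $C\vee(f=0)$ and $D\vee(f=1)$. *Resolution* is the special case in which all lines are ordinary clauses.

A *semantic cutting planes refutation* [FHL16] is a sequence of linear inequalities with real coefficients, the last of which has no $0/1$ solution. Each line is the usual translation of a clause or follows over $\{0,1\}$ from at most two earlier lines. Ordinary cutting planes refutations are a special case.

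The *size* of a refutation is its number of lines. All lines in our upper bounds have polynomial length. For a clause $C$, we write $\mathit{ff}_C$ for the assignment to its variables that falsifies it, and $\alpha|_C$ for the restriction of an assignment $\alpha$ to these variables.

Let $A$ and $B$ be CNF formulae with common variables $p$, occurring only positively in $A$ and only negatively in $B$, such that $A\wedge B$ is unsatisfiable. Define a partial monotone function $h$ by
$$h(p)=1 \ \text{ if } A(p,\cdot) \text{ is satisfiable},\qquad h(p)=0 \ \text{ if } B(p,\cdot) \text{ is satisfiable}.$$
An *interpolant* is a Boolean function extending $h$. A *monotone real circuit* has arbitrary nondecreasing real functions of at most two arguments as gates. Its size counts inputs and gates. Monotone Boolean circuits are a special case.

**Definition 1.1** (Protocols [Sok17, HP18, Fol22]). Consider a search problem with inputs $(x,y)\in\mathcal X\times\mathcal Y$. A *protocol with inequality* is a rooted directed acyclic graph of out-degree at most two. Each node $v$ carries functions $f_v:\mathcal X\to\mathbb R$ and $g_v:\mathcal Y\to\mathbb R$, and is *feasible* for $(x,y)$ if $f_v(x)>g_v(y)$. We require the following.

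1. The root is feasible for all pairs.
2. If an inner node is feasible for a pair, then so is one of its children.
3. Each leaf is labelled by an answer that is correct for all pairs for which the leaf is feasible.

A *protocol with equality* is defined likewise, with feasibility meaning $f_v(x)=g_v(y)$.

In the *monotone Karchmer–Wigderson game* for $h$, the inputs are $p\in h^{-1}(1)$ and $p'\in h^{-1}(0)$. The task is to find a coordinate at which $p$ is $1$ and $p'$ is $0$.

Throughout, logarithms are binary, $\mu$ denotes uniform measure, and $\mu(E\mid Z)=\mu(E\cap Z)/\mu(Z)$.

## 2. Ordering formulae and their solution regions

Our formula claims that a total and transitive relation on $[n]$ has no least element. Each element has many alternative descriptions, and a selector determines which of them counts.

Let $n\ge32$ be a power of two, $q=n^6$ and $\Sigma=\{0,1\}^{3\log n}$, so that $|\Sigma|=n^3$. Elements of $[n]$ and $[q]$ are identified with bit strings.

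**Definition 2.1** (Ordering formula). The variables of $F_n$ form blocks of bits: *selectors* $s_j\in[q]$, *entries* $z_{j,\sigma,l}\in\Sigma$ and *pointers* $u_{j,\sigma}\in[n]$, where $j,l\in[n]$ and $\sigma\in[q]$. For all $\sigma,\tau\in[q]$, we impose the following constraints.

- (T) For all $j,l$, including $j=l$: if $s_j=\sigma$ and $s_l=\tau$, then $z_{j,\sigma,l}=0$ or $z_{l,\tau,j}=0$.
- (R) For all distinct $j,k,l$: if $s_j=\sigma$, $s_k=\tau$, $z_{j,\sigma,k}=0$ and $z_{k,\tau,l}=0$, then $z_{j,\sigma,l}=0$.
- (N$_j$) For all $l$: if $s_j=\sigma$ and $u_{j,\sigma}=l$, then $z_{j,\sigma,l}\neq0$.

For each constraint and each violating assignment to its variables, $F_n$ contains the clause that excludes this assignment.

Write $j\preceq l$ if $z_{j,s_j,l}=0$, and put $u(j)=u_{j,s_j}$. Then (T) expresses totality, (R) expresses transitivity, and (N$_j$) says that $j\not\preceq u(j)$. Each clause has at most $21\log n$ variables, and $F_n$ has size $n^{O(1)}$.

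We now share each variable between two players. The passage from a CNF formula to a monotone pair follows [HP17, FPPR17].

**Definition 2.2** (Parity substitution). Let $\alpha$ and $\beta$ be two copies of the variables of $F_n$. For each clause $C$ of $F_n$ and each assignment $\rho$ to its variables, take a new variable $p_{C,\rho}$. The formulae $F_n^\oplus$, $A_n$ and $B_n$ consist of the following clauses, for all $C$ and $\rho$:
$$
\begin{aligned}
F_n^\oplus&:\quad (\alpha|_C\ne\rho)\vee(\beta|_C\ne\rho\oplus\mathit{ff}_C),\\
A_n&:\quad (\alpha|_C\ne\rho)\vee p_{C,\rho},\\
B_n&:\quad (\beta|_C\ne\rho\oplus\mathit{ff}_C)\vee\neg p_{C,\rho}.
\end{aligned}
$$
In the problem $\mathrm{Search}_n$, the players hold $\alpha$ and $\beta$ and must find a clause of $F_n$ falsified by $\alpha\oplus\beta$.

All three formulae have size $n^{O(1)}$, and $F_n^\oplus$ states that $\alpha\oplus\beta$ satisfies $F_n$. Let $p^\alpha$ be the assignment with $p_{C,\rho}=1$ exactly when $\alpha|_C=\rho$. Then $(p^\alpha,\alpha)$ satisfies $A_n$.

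The lower bound uses only special inputs. Put
$$\Omega=[q]\times\Sigma^n,\qquad \mathcal X=\Omega^n,\qquad \mathcal Y=([n]\times\Sigma^n)^{[n]\times[q]}.$$
An input $x\in\mathcal X$ consists of *rows* $x_j=(s_j,a_j)$. It stands for the assignment $\alpha$ with selectors $s_j$, zero pointers, and entry $a_j(l)$ at position $(j,\sigma,l)$ for every $\sigma$. An input $y\in\mathcal Y$ consists of *cells* $y_{j,\sigma}=(u_{j,\sigma},b_{j,\sigma})$. It stands for the assignment $\beta$ with zero selectors, pointers $u_{j,\sigma}$ and entries $b_{j,\sigma}(l)$. We call the index $l$ a *column*. Under $\alpha\oplus\beta$ we have
$$j\preceq l\iff a_j(l)=b_{j,s_j}(l).$$

**Definition 2.3** (Solution). For $m\in[n]$, a pair $(x,y)\in\mathcal X\times\mathcal Y$ is an *$m$-solution* if $\preceq$ is a linear order with least element $m$, and $u(j)\prec j$ for all $j\ne m$.

An $m$-solution satisfies every clause of $F_n$ that does not stem from (N$_m$). Let $B_n^m$ arise from $B_n$ by deleting the clauses stemming from (N$_m$). For an $m$-solution, $(p^\alpha,\alpha,\beta)$ satisfies $A_n\wedge B_n^m$. Thus $p^\alpha$ lies in the "don't care" region that [TF12] associates with this satisfiable pair.

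Each clause stems from (N$_m$) for at most one $m$. This gives the property of these regions that we shall need.

**Lemma 2.4.** *If $m\neq m'$, then no clause of $F_n$ is falsified both by an $m$-solution and by an $m'$-solution.* ∎

## 3. Complexity of the ordering formulae

We first construct short refutations in Section 3.1. They remember a whole row of equalities between the two inputs. Section 3.2 then shows that a small protocol with inequality cannot do without such knowledge and cannot maintain it.

### 3.1. Short refutations

The following is the usual minimum search, carried out on the selected descriptions.

**Lemma 3.1.** *$F_n$ has a resolution refutation of size $n^{O(1)}$.*

*Proof.* Call a partial assignment *refuted* once the clause excluding it has been derived. Suppose that there is a decision tree of depth $O(\log n)$ each of whose branches, added to a partial assignment $\rho$, falsifies a clause of $F_n$ or extends a refuted assignment. Then $\rho$ can be refuted in $n^{O(1)}$ further lines, by weakening at the leaves and resolving along the tree.

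We apply this to two polynomial-size families.

- For $1\le j\le i\le n$, the assignment $M(i,j,\sigma)$ sets $s_j=\sigma$ and $z_{j,\sigma,l}=0$ for all $l\le i$.
- For $1\le j\le i<n$ and $0\le t\le i$, the assignment $K(i,j,\sigma,\tau,t)$ extends $M(i,j,\sigma)$. It sets $s_{i+1}=\tau$ and $z_{i+1,\tau,l}=0$ for all $l\in\{1,\dots,t\}\cup\{j,i+1\}$.

To refute $M(n,j,\sigma)$, query $u_{j,\sigma}$. Every answer violates (N$_j$).

Now let $1\le i<n$, and assume that all $M(i+1,\cdot,\cdot)$ are refuted. We refute $K(i,j,\sigma,\tau,t)$ for $t=i,i-1,\dots,0$. For $t=i$, it extends $M(i+1,i+1,\tau)$. For $t<i$ with $t+1=j$, it equals $K(i,j,\sigma,\tau,t+1)$. For the remaining $t$, query $z_{i+1,\tau,t+1}$. The answer $0$ gives $K(i,j,\sigma,\tau,t+1)$, and any other answer violates (R) for the triple $(i+1,j,t+1)$.

To refute $M(i,j,\sigma)$, query $s_{i+1}$ and let $\tau$ be the answer. Then query $z_{j,\sigma,i+1}$, $z_{i+1,\tau,j}$ and $z_{i+1,\tau,i+1}$. If the first entry is zero, we have extended $M(i+1,j,\sigma)$. Otherwise, either (T) is violated, or the other two entries are zero and we have extended $K(i,j,\sigma,\tau,0)$.

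Finally, starting from the empty assignment, query $s_1$ and then $z_{1,s_1,1}$. This yields some $M(1,1,\sigma)$ or violates (T). Hence the empty clause is derived. ∎

**Corollary 3.2.** *$F_n^\oplus$ and $A_n\wedge B_n$ have Res(⊕) refutations of size $n^{O(1)}$.*

*Proof.* Resolving on the variables $p_{C,\rho}$ derives $F_n^\oplus$ from $A_n\wedge B_n$. The clause of $F_n^\oplus$ belonging to $(C,\rho)$ implies the linear clause $C(\alpha\oplus\beta)\vee(\alpha|_C\ne\rho)$. Resolving these clauses on the $O(\log n)$ variables of $\alpha|_C$ gives $C(\alpha\oplus\beta)$. It remains to substitute $\alpha\oplus\beta$ into the refutation of Lemma 3.1. ∎

### 3.2. Lower bound for protocols with inequality

Put $w=n/16$. We begin with two notions of density, one for each player.

For $I\subseteq[n]$, a nonempty set $P\subseteq\mathcal X$ is *$I$-dense* if its members agree on all rows in $I$ and
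$$\Pr_{x\in P}[x_J=\omega]\le\left(\frac n{|\Omega|}\right)^{|J|}\qquad\text{for all }J\subseteq[n]\setminus I\text{ and }\omega\in\Omega^J.$$

**Lemma 3.3** (Dense rows). *Every $E\subseteq\mathcal X$ with $\mu(E)>n^{-w}$ has an $I$-dense subset for some $I$ with $|I|<w$.*

*Proof.* Choose $I$ and a set $Z$ obtained by fixing the rows in $I$ so as to maximize $\mu(E\mid Z)\,n^{-|I|}$. The maximum is at least $\mu(E)$ and at most $n^{-|I|}$, so $|I|<w$. By maximality, fixing further rows $J$ increases the density of $E$ by a factor of at most $n^{|J|}$. Thus $E\cap Z$ is $I$-dense. ∎

Next, let $I\subseteq[n]$ with $|I|<w$, let $\sigma=(\sigma_j)_{j\in I}\in[q]^I$, and let $I\subseteq L\subseteq[n]$. An *$L$-cylinder* is a subset of $\mathcal Y$ obtained by fixing the pointers $u_{j,\sigma_j}$ and the entries $b_{j,\sigma_j}(l)$ for all $j\in I$ and $l\in L$. A set $Y\subseteq\mathcal Y$ is *$(I,\sigma,L)$-dense* if it is contained in an $L$-cylinder, $\mu(Y)\ge n^{-n^2/8}$, and
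$$\Pr_{y\in Y}[b_{j,\sigma_j}(l)=c]\le n^{-2}\qquad\text{for all }j\in I,\ l\notin L,\ c\in\Sigma.$$

**Lemma 3.4** (Dense columns). *Fix $I$ and $\sigma$ as above. Every $E\subseteq\mathcal Y$ with $\mu(E)>n^{-8w}$ has an $(I,\sigma,L)$-dense subset for some $L\supseteq I$ with $|L|<9w$.*

*Proof.* Choose $L\supseteq I$ and an $L$-cylinder $Z$ maximizing $\mu(E\mid Z)\,n^{-|L\setminus I|}$. The $I$-cylinders partition $\mathcal Y$, so the maximum is at least $\mu(E)$. Hence $|L\setminus I|<8w$ and $\mu(E\mid Z)>n^{-8w}$. Since $\mu(Z)=n^{-|I|-3|I||L|}$ and $w\ge2$, we obtain
$$\mu(E\cap Z)\ge n^{-9w-27w^2}\ge n^{-32w^2}=n^{-n^2/8}.$$
For $j\in I$ and $l\notin L$, the part of $Z$ on which $b_{j,\sigma_j}(l)=c$ is an $n^{-3}$ fraction of $Z$. It is a disjoint union of $(L\cup\{l\})$-cylinders. By maximality, $E$ has density at most $n\,\mu(E\mid Z)$ in each of them. Therefore this part contains at most an $n^{-2}$ fraction of $E\cap Z$. ∎

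The next lemma lets us prescribe the differences between the two inputs on all unfixed rows at once. It uses Janson's inequality [JŁR00, Theorem 2.14] in the following form. Let a random subset of a finite set contain each element independently with probability $\theta$. Let $N$ count the members of a finite family $(V_x)$ of nonempty sets that it contains. Then
$$\Pr[N=0]\le\exp\left(-\frac{(\mathbb EN)^2}{2\Delta}\right),\qquad \Delta=\sum_{V_x\cap V_{x'}\ne\emptyset}\theta^{|V_x\cup V_{x'}|},$$
where the sum ranges over ordered pairs $(x,x')$, including those with $x=x'$.

**Lemma 3.5** (Prescribing differences). *Let $P$ be $I$-dense with $|I|<w$, let $P'\subseteq P$ with $|P'|\ge|P|/2$, and let $Y\subseteq\mathcal Y$ with $\mu(Y)\ge n^{-n^2}$. Let $m\in[n]$, and let $\delta_j\in\Sigma^n$ be given for each $j\notin I$. Then there are $x\in P'$ and $y\in Y$ such that*
$$y_{j,s_j}=(m,\ a_j\oplus\delta_j)\qquad\text{for all }j\notin I.$$

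*Proof.* Consider the ground set $([n]\setminus I)\times[q]\times\Sigma^n$ and its subsets
$$V_x=\{(j,s_j,a_j):j\notin I\},\qquad W_y=\{(j,\sigma,a):j\notin I,\ y_{j,\sigma}=(m,a\oplus\delta_j)\}.$$
We need $V_x\subseteq W_y$. Divide the ground set into groups according to $(j,\sigma)$. For uniform $y\in\mathcal Y$, the parts of $W_y$ in different groups are independent. Each part has at most one element, and each element is present with probability $\theta=1/(n|\Sigma|^n)$.

We claim that choosing all elements independently with probability $\theta$ can only decrease the probability of containing some $V_x$ with $x\in P'$. Make this replacement one group at a time, conditioning on all other groups. Each $V_x$ has at most one element in the current group. So either the event holds already, or it holds exactly when the current part meets a certain set $H$. The replacement changes the probability of the latter from $|H|\theta$ to $1-(1-\theta)^{|H|}\le|H|\theta$. This proves the claim.

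Now apply Janson's inequality to $(V_x)_{x\in P'}$. With $r=n-|I|$ we have $\mathbb EN=|P'|\theta^r$. Classify the pairs $(x,x')$ by the set $J\subseteq[n]\setminus I$ of rows on which they agree. Using the density of $P$ and $|\Omega|\theta=n^5$, we get
$$
\Delta\le|P'|\,|P|\,\theta^{2r}\sum_{J\ne\emptyset}\left(\frac n{|\Omega|\theta}\right)^{|J|}
\le2(\mathbb EN)^2\left((1+n^{-4})^n-1\right)\le\frac{4(\mathbb EN)^2}{n^3}.
$$
Hence the set of those $y$ for which no $x\in P'$ works has measure at most $\exp(-n^3/8)$. For $n\ge32$ this is less than $n^{-n^2}$, so that set does not contain $Y$. ∎

We can now describe the position of the adversary. He remembers an order on a few elements and treats all other elements as lying below them.

**Definition 3.6** (Configuration). A *configuration* consists of

- sets $I\subseteq L\subseteq[n]$ with $|I|<w$ and $|L|<9w$,
- a linear order $\le_L$ on $L$,
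- an $I$-dense set $P\subseteq\mathcal X$, and a set $Y\subseteq\mathcal Y$ with $\mu(Y)\ge n^{-n^2}$,

such that for all $(x,y)\in P\times Y$ and all $j\in I$:

(a) $j\preceq l$ holds if and only if $l\in L$ and $j\le_L l$;

(b) $u(j)\notin L$ or $u(j)<_Lj$.

Every configuration meets most of the solution regions, and continues to do so when half of $P$ is discarded.

**Lemma 3.7** (Solutions in a configuration). *In any configuration, let $m\notin L$ and let $P'\subseteq P$ with $|P'|\ge|P|/2$. Then $P'\times Y$ contains an $m$-solution.*

*Proof.* Extend $\le_L$ to a linear order $\trianglelefteq$ on $[n]$ in which $m$ is least and all elements outside $L$ lie below all elements of $L$. For $j\notin I$, choose $\delta_j$ such that $\delta_j(l)=0$ exactly when $j\trianglelefteq l$. Take $(x,y)$ from Lemma 3.5.

For $j\notin I$, we have $j\preceq l$ exactly when $j\trianglelefteq l$, and $u(j)=m$. For $j\in I$, the same equivalence holds by (a), and $u(j)$ lies strictly below $j$ by (b). Thus $\preceq$ equals $\trianglelefteq$, and every $j\ne m$ points strictly downwards. ∎

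**Theorem 3.8** (Lower bound). *Every protocol with inequality for $\mathrm{Search}_n$ has more than $n^{n/16}/2$ nodes.*

*Proof.* Suppose that a protocol has $S\le n^w/2$ nodes, and restrict it to $\mathcal X\times\mathcal Y$. List the nodes as $v_1,\dots,v_S$, with children before parents and the root last. Write $f_i,g_i$ for the functions at $v_i$.

**Phase 1: removing exceptional inputs.** Starting from $\mathcal X_0=\mathcal X$ and $\mathcal Y_0=\mathcal Y$, we define two decreasing sequences of sets.

An input $x\in\mathcal X_{i-1}$ is kept in $\mathcal X_i$ if, for some $I$ with $|I|<w$, there is an $I$-dense set $P$ with
$$x\in P\subseteq\mathcal X_{i-1}\qquad\text{and}\qquad f_i(x')\ge f_i(x)\ \text{ for all }x'\in P.\tag{1}$$
The removed inputs have measure at most $n^{-w}$. Otherwise they would contain a dense set by Lemma 3.3, and a member of that set minimizing $f_i$ would have been kept.

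An input $y\in\mathcal Y_{i-1}$ is kept in $\mathcal Y_i$ if, for *every* $I$ with $|I|<w$ and every $\sigma\in[q]^I$, there are $L\supseteq I$ with $|L|<9w$ and an $(I,\sigma,L)$-dense set $Y$ with
$$y\in Y\subseteq\mathcal Y_{i-1}\qquad\text{and}\qquad g_i(y')\le g_i(y)\ \text{ for all }y'\in Y.\tag{2}$$
For fixed $(I,\sigma)$, the inputs failing this test have measure at most $n^{-8w}$. Otherwise Lemma 3.4 would give a dense set among them, and a member maximizing $g_i$ would pass the test. There are at most $(nq)^w=n^{7w}$ pairs $(I,\sigma)$. So again the removed inputs have measure at most $n^{-w}$.

Consequently, $\mathcal X_{S-1}$ and $\mathcal Y_{S-1}$ have measure greater than $1/2$.

**Phase 2: descending through solutions.** Call $v_i$ *occupied* if there is a configuration with $P\subseteq\mathcal X_{i-1}$ and $Y\subseteq\mathcal Y_{i-1}$ such that $v_i$ is feasible for all pairs in $P\times Y$. We prove three statements which together contradict the acyclicity of the protocol.

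*The root is occupied.* Take $I=L=\emptyset$, $P=\mathcal X_{S-1}$ and $Y=\mathcal Y_{S-1}$. Since $\mu(P)>1/2$, the set $P$ is $\emptyset$-dense.

*No leaf is occupied.* By Lemma 3.7, the set $P\times Y$ of any configuration contains $m$-solutions for at least two values of $m$. By Lemma 2.4, no answer is correct for all of them.

*Every occupied inner node has an occupied child.* Let $v_i$ be occupied by the configuration $(I,L,\le_L,P,Y)$. For each child $v_t$ we have $t<i$, and hence $P\subseteq\mathcal X_t$ and $Y\subseteq\mathcal Y_t$. For each $x\in P$, fix a set $I_t(x)$ and an $I_t(x)$-dense set $P_t(x)$ witnessing (1) at $v_t$. Let $U(x)$ be the union of the sets $I_t(x)$ over the at most two children.

We have $|U(x)|<2w$, while more than $7w$ elements lie outside $L$. By averaging, some $m\notin L$ belongs to $U(x)$ for at most half of all $x\in P$. Apply Lemma 3.7 to the remaining inputs. This gives an $m$-solution $(x,y)\in P\times Y$ with $m\notin U(x)$.

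Since $v_i$ is feasible for $(x,y)$, so is some child $v_t$. Put $I'=I_t(x)$ and $P^*=P_t(x)$, and let $\sigma=(s_j)_{j\in I'}$ list the selectors of $x$ on $I'$. As $y\in\mathcal Y_t$, there are a set $L'$ and an $(I',\sigma,L')$-dense set $Y^*$ witnessing (2) at $v_t$. For all $(x',y')\in P^*\times Y^*$,
$$f_t(x')\ge f_t(x)>g_t(y)\ge g_t(y'),$$
so $v_t$ is feasible throughout $P^*\times Y^*$. Moreover, $P^*\subseteq\mathcal X_{t-1}$ and $Y^*\subseteq\mathcal Y_{t-1}$.

It remains to forget the equalities outside $L'$. With $a_j$ taken from $x$, let
$$Y'=\{y'\in Y^*:\ b'_{j,\sigma_j}(l)\ne a_j(l)\text{ for all }j\in I'\text{ and }l\notin L'\}.$$
By the density of $Y^*$, at most a fraction $|I'|\cdot n\cdot n^{-2}<1/16$ of it is lost. Hence $\mu(Y')\ge n^{-n^2}$.

Let $\le_{L'}$ be the restriction to $L'$ of the linear order defined by $(x,y)$. Take any $(x',y')\in P^*\times Y'$ and $j\in I'$. Then $x'_j=x_j$, and $y'$ lies in the same $L'$-cylinder as $y$. For $l\in L'$, the relation $j\preceq l$ therefore has the same truth value as for $(x,y)$. For $l\notin L'$, it is false by the definition of $Y'$. This proves (a).

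The pointer $u(j)$ is also the same as for $(x,y)$. Since $m\notin I'$, we have $j\ne m$, so $u(j)$ lies strictly below $j$ in the order of $(x,y)$. This proves (b). Thus $(I',L',\le_{L'},P^*,Y')$ occupies $v_t$. ∎

**Example of a descent step.** Suppose that the chosen solution satisfies $1\prec2\prec3$, and that the child has $I'=\{1\}$ and $L'=\{1,2\}$. The new configuration retains $1\preceq2$. It replaces the equality in row $1$ and column $3$ by a disagreement, so the next solution places $3$ below $1$. In this way, fewer than $9w$ elements are ever recorded as lying above a given one. In the refutation of Lemma 3.1, by contrast, the current minimum is eventually compared with all $n$ elements.

## 4. Applications to interpolation and proof complexity

We now apply Theorem 3.8 to monotone circuits, to protocols with equality and to cutting planes. All formulae below have size $N=n^{O(1)}$, so each lower bound is $2^{N^{\Omega(1)}}$.

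### 4.1. Monotone feasible interpolation

To obtain 3-CNF formulae, write each clause of $A_n$ or $B_n$ as $\ell_1\vee\dots\vee\ell_k\vee\ell$, where $\ell$ is its $p$-literal. Using variables $e_1,\dots,e_k$ private to this clause, replace it by
$$\ell_1\vee e_1,\qquad \neg e_{i-1}\vee\ell_i\vee e_i\quad(2\le i\le k),\qquad\neg e_k\vee\ell.$$
Call the resulting formulae $A'_n$ and $B'_n$. They define the same partial function $h_n$ as $A_n$ and $B_n$, and the old clauses follow from the new ones by short resolution derivations.

**Lemma 4.1.** *Every protocol with inequality for the monotone Karchmer–Wigderson game of $h_n$ has more than $n^{n/16}/2$ nodes.*

*Proof.* Let $p_\beta$ be the assignment with $p_{C,\rho}=0$ exactly when $\beta|_C=\rho\oplus\mathit{ff}_C$. Then $h_n(p^\alpha)=1$ and $h_n(p_\beta)=0$. If $p_{C,\rho}$ is $1$ in $p^\alpha$ and $0$ in $p_\beta$, then $\alpha\oplus\beta$ falsifies $C$. Running the protocol on $(p^\alpha,p_\beta)$ thus solves $\mathrm{Search}_n$, and Theorem 3.8 applies. ∎

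**Theorem 4.2** (Failure of monotone interpolation). *The 3-CNF formula $A'_n\wedge B'_n$ has a Res(⊕) refutation of size $n^{O(1)}$. Every monotone real circuit computing an interpolant for $(A'_n,B'_n)$ has size greater than $n^{n/16}/2$.*

*Proof.* The refutation comes from Corollary 3.2. Given a circuit, let $f_v(p)$ and $g_v(p')$ be the values of gate $v$ on the inputs $p$ and $p'$ of the game for $h_n$. The output gate is always feasible. A feasible gate has a feasible argument, by monotonicity. A feasible input is a correct answer, and a constant is never feasible. So the circuit is a protocol with inequality, and Lemma 4.1 applies. ∎

### 4.2. Equality versus inequality

The function $h_n$ also provides the separation asked for in [Fol22].

**Theorem 4.3.** *The monotone Karchmer–Wigderson game of $h_n$ has a protocol with equality of size $n^{O(1)}$, whereas every protocol with inequality for it has more than $n^{n/16}/2$ nodes.*

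*Proof.* The lower bound is Lemma 4.1. For the upper bound, the first player chooses $\alpha$ such that $(p,\alpha)$ satisfies $A_n$. The second chooses $\beta$ such that $(p',\beta)$ satisfies $B_n$.

Take the graph of the refutation in Lemma 3.1, rooted at the empty clause. Declare a clause $D$ feasible if $\alpha\oplus\beta$ falsifies it. This is the single equality
$$\alpha|_D=\beta|_D\oplus\mathit{ff}_D$$
between two strings, which we encode as numbers. The root is always feasible, and soundness of the rules gives condition 2 of Definition 1.1.

Below each initial clause $C$, attach a complete binary tree that reveals $\alpha|_C$ bit by bit. A node of this tree is feasible if $C$ is feasible and $\alpha|_C$ begins with the corresponding prefix. This is again one equality of strings. The trees have polynomial size, since $C$ has $O(\log n)$ variables.

At a feasible leaf $(C,\rho)$, we have $\alpha|_C=\rho$ and $\beta|_C=\rho\oplus\mathit{ff}_C$. The clauses of $A_n$ and $B_n$ then force $p_{C,\rho}=1$ and $p'_{C,\rho}=0$. ∎

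The definition in [Fol22] requires a leaf to be feasible exactly when its label is correct. This makes no difference, since that condition can itself be written as an equality. An equality of integers is also a conjunction of two strict inequalities. Hence protocols with two inequalities per node are exponentially stronger than protocols with one.

### 4.3. Cutting planes

**Theorem 4.4.** *The formulae $F_n^\oplus$ and $A'_n\wedge B'_n$ have Res(⊕) refutations of size $n^{O(1)}$. Every semantic cutting planes refutation of either formula has more than $n^{n/16}/2$ lines.*

*Proof.* Only the lower bound remains to be shown. For $F_n^\oplus$, give the variables $\alpha$ to the first player and $\beta$ to the second. Every falsified clause identifies an answer to $\mathrm{Search}_n$.

For $A'_n\wedge B'_n$, the first player additionally sets $p=p^\alpha$. Each player sets the auxiliary variables of his own formula by $e_i=\neg\ell_1\wedge\dots\wedge\neg\ell_i$. The only clauses that can then be false are the clauses $\neg e_k\vee\neg p_{C,\rho}$ of $B'_n$. If such a clause is false, then $\alpha\oplus\beta$ falsifies $C$.

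In both cases, every line of a refutation has the form $\varphi(\alpha)+\psi(\beta)\ge c$. Declare it feasible when it is violated, that is, when $c-\varphi(\alpha)>\psi(\beta)$. The last line is always feasible, and a feasible derived line has a feasible premise. Leaves that are never feasible may be labelled arbitrarily. The refutation is thus a protocol with inequality for $\mathrm{Search}_n$, and Theorem 3.8 applies. ∎

Cutting planes simulates resolution, so $F_n$ itself has short cutting planes refutations. Replacing each variable by the parity of two variables can therefore increase cutting planes size from polynomial to exponential.

## 5. Conclusion and future work

We have shown that Res(⊕) has no monotone feasible interpolation, by Boolean or by real circuits. The proof follows solutions of satisfiable relaxations through a protocol, fixing few rows of one input and few columns of the other. The same lower bound separates protocols with equality from protocols with inequality, and Res(⊕) from semantic cutting planes. These separations are exponential and rest on no unproved assumption.

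Two related questions remain open. Our argument says nothing about non-monotone circuits, so Res(⊕) may still have feasible interpolation in the general sense. The function $h_n$ is a natural test case: one must distinguish satisfiable constraint systems from those that contain a copy of $F_n$ with some variables negated. We also prove no lower bound for protocols with equality. Theorem 4.3 shows that such a bound cannot be obtained from a general simulation by monotone real circuits.
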